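\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HH}{H}
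\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tw}{tw}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{MLem}[Lem]{Main Lemma}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{theThm}{Theorem}
\newtheorem*{theCor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\title[Smith theory and automorphic $\LI$-invariants]{Smith theory and automorphic L-invariants over radical extensions of CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cohomological cuspidal representation of $PGL_n$ that is Steinberg at a prime above $p$ has automorphic $\LI$-invariants in every cohomological degree in which it occurs. Gehrmann conjectured that they do not depend on the degree and deduced this from a conjecture of Venkatesh.

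We prove Gehrmann's conjecture for representations with large residual image over every number field obtained from a CM field by repeatedly extracting $p$-th roots. We assume that $p>\max(n,5)$ and that $p$ splits in an imaginary quadratic subfield of the CM field. The fields in question have arbitrarily many complex places and are in general not CM. Smith theory and the reduced Emerton--Gee stack take the place of the missing $p$-adic Galois representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a totally complex number field with $s$ complex places. Let $\pi$ be a cuspidal automorphic representation of $PGL_2$ over $F$ of parallel weight $2$ that is Steinberg at a prime $\p$ above $p$. It occurs in the cohomology of arithmetic groups in the degrees $s,\ldots,2s$, with multiplicity spaces $V^j$ of dimension $\binom{s}{j-s}$. Building on work of Darmon \cite{D} and Spie\ss~\cite{Sp}, Gehrmann \cite{Ge1} attaches to a continuous homomorphism $\ell\colon F_\p^\ast\to\Q_p$ endomorphisms
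$$\LI^{j}_\ell=c_{\ord}^{-1}\circ c_\ell\in\End(V^j).$$
In the lowest degree this is the number that appears in the exceptional zero formula for the $p$-adic $L$-function of $\pi$. He conjectures that $\LI_\ell^j$ is multiplication by the same number for every $j$. In \cite{Ge2} he extends the construction to groups of higher rank, where there is one such operator for every simple root.

In both articles independence of the degree is derived from Venkatesh's conjecture \cite{Ve} that the derived Hecke algebra generates $V^\ast$ from its lowest degree. For $GL_n$ over $\Q$, Barrera Salazar, Graham and Williams \cite{BGW} derive it from the non-abelian Leopoldt conjecture and a hypothesis on tangent vectors, extending a method of Gehrmann and Rosso \cite{GR}. The known approach to Venkatesh's conjecture needs Galois representations with coefficients in $p$-adic Hecke algebras. These are available over totally real and CM fields \cite{Sch}, and constructing them over other fields is a major open problem.

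In this article we prove Gehrmann's conjecture over a class of fields beyond that range. We call a finite extension $F/F_0$ \emph{$p$-radical} if it is a tower of extensions of degree $p$, each generated by a $p$-th root. If $\zeta_p\in F_0$, these are exactly the finite subextensions of the maximal pro-$p$ extension of $F_0$.

\begin{theThm}
Let $n\geq 2$ and $p>\max(n,5)$. Let $F_0$ be a CM field containing an imaginary quadratic field in which $p$ splits, and let $F/F_0$ be $p$-radical. Let $\pi$ be a cuspidal automorphic representation of $PGL_n$ over $F$ that is cohomological for the trivial coefficient system and Steinberg at a prime $\p\mid p$. Assume that its Hecke eigenvalues modulo $p$ come from a Galois representation with large image, in the sense of hypothesis \emph{(LI)} of Section \ref{setup}.

Then, for every simple root and every $\ell$, the operators $\LI_\ell^j$ are multiplication by a scalar that does not depend on $j$.
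\end{theThm}

There is no condition on $\pi$ at the other primes above $p$, and none on the local field $F_\p$. For elliptic curves the hypothesis takes a familiar form.

\begin{theCor}
Let $p\geq 7$ and $F/F_0$ be as above, with $F_0$ Galois over $\Q$. Suppose that $\pi$ corresponds to an elliptic curve over $F$ with split multiplicative reduction at $\p$, and that the image of Galois on the $p$-torsion of the curve contains $SL_2(\F_p)$. Then Conjectures \emph{(I)--(IV)} of \cite{Ge1} hold for $\pi$.
\end{theCor}

For example, if $p\equiv 1\bmod 3$ one may take $F=\Q(\sqrt{-3},2^{1/p^h})$. This field has $p^h$ complex places and is not CM for $h\geq 1$. The case $F=F_0$ is allowed, but our interest is in the other fields. The conjecture over an arbitrary number field remains open. We also do not compare the scalar with a Tate period, and we do not prove Venkatesh's conjecture.

Let us describe the proof. Following Calegari and Geraghty \cite{CG} we patch the homology of $\p$-arithmetic groups to a complex over a power series ring, and we patch the maps $c_\ell$ along with it. Suppose that the support of this complex has the expected codimension. Then near $\pi$ the complex resolves a cyclic module, so all its endomorphisms are scalars. Similar commutative algebra is applied to eigenvarieties in \cite{HT} and \cite{BGW}.

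A bound for the dimension of a support can be checked modulo $p$ and up to nilpotents. That is exactly the precision of Smith theory. If $F=F_0(\gamma)$ with $\gamma^p\in F_0$, then $\gamma$ defines an automorphism of order $p$ of a locally symmetric space for $GL_{np}$ over $F_0$, and a space for $GL_n$ over $F$ occurs in its fixed locus. From this we obtain representations of the Galois group of $F$ with coefficients in mod $p$ Hecke algebras, uniformly in the Taylor--Wiles level (Theorem \ref{galois}). Their restrictions at $p$ are direct summands of torsion crystalline representations of larger rank, by a theorem of Caraiani and Newton \cite{CN}. We show that they therefore lie on the reduced Emerton--Gee stack, again up to bounded nilpotents. The dimension of that stack gives the bound we need.

The use of Smith theory to transfer Hecke eigenvalues is due to Ash \cite{As} and, in great generality, to Treumann and Venkatesh \cite{TV}. Lemma \ref{smith} and Proposition \ref{basechange} are uniform versions of arguments in \cite{TV}. Separating Galois representations by twisting with auxiliary characters is an idea familiar from \cite{Sch}.

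Section \ref{setup} fixes the hypotheses and some auxiliary data. In Section \ref{Linv} we recall the operators $\LI_\ell^j$. In Section \ref{patching} we reduce the theorem to a dimension bound. Section \ref{smithsec} contains the topological part of the proof, and Section \ref{galsec} the Galois-theoretic part.

\bigskip
\textbf{General notations.} We let $E$ be a sufficiently large finite extension of $\Q_p$ with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$. The absolute Galois group of a field $F'$ is denoted by $\Gamma_{F'}$. Frobenius elements are geometric and correspond to uniformizers. For a finite place $v$ of norm $\Nm(v)$ we let $T_{v,a}$ be the standard spherical Hecke operators of $GL_N$ and put
$$P_v(X)=\sum_{a=0}^N(-1)^a\Nm(v)^{a(a-1)/2}\,T_{v,a}\,X^{N-a}.$$

\section{The setup}\label{setup}
We fix $n$, $p$, $F_0$, $F$, $\pi$ and $\p$ as in the theorem, together with a tower
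$$F_0\subset F_1\subset\cdots\subset F_h=F,\qquad F_j=F_{j-1}(\gamma_j),\quad \gamma_j^p\in F_{j-1},\quad [F_j:F_{j-1}]=p.$$
Let $\Sigma$ be the set of embeddings of $F$ into $\overline{\Q}$, and let $M$ be the Galois closure of $F$ over $\Q$. We put
$$G=PGL_n,\qquad d=[F:\Q]=2s,\qquad q_0=sn(n-1)/2,\qquad \delta=s(n-1).$$
We fix an isomorphism $\overline{\Q}_p\cong\C$ and assume that the finite part of $\pi$ is defined over $E$. The large image hypothesis is the following.
\begin{enumerate}
\item[(LI)] There is a continuous representation $\rb\colon\Gamma_F\to GL_n(k)$ such that, for almost all $w$, the characteristic polynomial of $\rb(\Frob_w)$ is the reduction of the polynomial $P_w$ of $\pi_w$. Moreover, for some subfield $k'\subseteq k$,
$$SL_n(k')\subseteq\rb(\Gamma_M)\subseteq k^\ast GL_n(k').$$
\end{enumerate}
We may assume that $k$ contains all eigenvalues of all elements of $\rb(\Gamma_F)$.

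We choose a cyclic extension $L/\Q$ of degree $p$ in which $p$ splits and which is not contained in $M$. For $\tau\in\Sigma$ let $\rb^\tau$ be the corresponding conjugate of $\rb|_{\Gamma_M}$. Let $M'$ be the compositum of $L(\zeta_p)$ and the extensions of $M$ cut out by the $\rb^\tau$. It is Galois over $\Q$.

Given a character $\psi\colon\Gamma_F\to k^\ast$ we write
$$\rb_\psi=\rb\otimes\psi,\qquad \Wb=\Ind_{\Gamma_F}^{\Gamma_\Q}\rb_\psi=\bigoplus_{\tau\in\Sigma}\Wb_\tau.$$
If $c\subseteq\Sigma$ is a cycle of $g\in\Gamma_\Q$, then $g$ preserves $\Wb_c=\bigoplus_{\tau\in c}\Wb_\tau$. We call $g$ \emph{separated} if its characteristic polynomials on the various $\Wb_c$ are pairwise coprime.

\begin{Lem}\label{twist}
After enlarging $k$, there are a prime $l\neq p$, a character $\psi$ of order $l$ and an element $\sigma\in\Gamma_{M'}$ such that:
\begin{enumerate}[(a)]
\item $\sigma$ acts on the $\Wb_\tau$ by pairwise distinct scalars $z_\tau\in\mu_l$;
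\item for every $g\in\Gamma_\Q$ there are $d$ consecutive integers $b$ for which $g\sigma^b$ is separated.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $(e_\tau)_{\tau\in\Sigma}$ be distinct powers of $2d$. For disjoint non-empty $c,c'\subseteq\Sigma$ the integer $|c'|\sum_{c}e_\tau-|c|\sum_{c'}e_\tau$ is non-zero. Take a prime $l$ larger than $p$, than $d(n^2d^2+1)$ and than the absolute values of all these integers.

Fix a rational prime that splits completely in $M'$. By the Grunwald--Wang theorem there is a character $\psi$ of order $l$ that is unramified above this prime and non-trivial at exactly one place above it. The Frobenius elements above the prime show that $(\psi^\tau)_\tau\colon\Gamma_{M'}\to\mu_l^\Sigma$ is surjective. Choose $\sigma$ with $z_\tau=\psi^\tau(\sigma)=\zeta_l^{e_\tau}$. With $z_c=\prod_{\tau\in c}z_\tau$ we get $z_c^{|c'|}\neq z_{c'}^{|c|}$. This includes (a).

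On $\Wb_c$ we have $(g\sigma^b)^{|c|}=z_c^b\,g^{|c|}$, and $g^{|c|}$ has at most $n$ distinct eigenvalues there. A common eigenvalue of $g\sigma^b$ on $\Wb_c$ and $\Wb_{c'}$ therefore leaves at most $n^2$ possibilities for $(z_c^{|c'|}z_{c'}^{-|c|})^b$. So at most $n^2d^2$ classes $b \bmod l$ are excluded, which proves (b).
\end{proof}

We fix $\psi$ and $\sigma$. We are free to replace $\sigma$ by $\sigma^{p^a}$ with $p^a\equiv 1\bmod l$. Thus we may assume that $\sigma$ has order prime to $p$ in any given finite quotient of $\Gamma_{M'}$.

Let $\n$ be a positive integer divisible by $3p$, by the conductors of $\pi$ and $\psi$, and by all primes above which $ML$ or $\rb$ is ramified, the first condition in (LI) fails, or some $\gamma_j$ is not a unit. Let $S$ be the set of prime divisors of $\n$. For a set $Q$ of rational primes, $Q_F$ denotes the set of places of $F$ above it.

\begin{Def}
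A \emph{Taylor--Wiles set of level $m\geq 1$} is a finite set $Q$ of primes outside $S$ such that:
\begin{enumerate}[(i)]
\item every $q\in Q$ splits completely in $ML(\zeta_{p^m})$, and $\Frob_q$ has $nd$ distinct eigenvalues on $\Wb$;
\item the map $\HH^1(\Gamma_{F,S},\ad^0\rb(1))\to\bigoplus_{w\in Q_F}\HH^1(F_w,\ad^0\rb(1))$ is injective.
\end{enumerate}
\end{Def}

\begin{Lem}\label{TW}
There is an integer $u\geq 1$ such that for every $m$ there is a Taylor--Wiles set of level $m$ and cardinality $u$ avoiding any given finite set of primes.
\end{Lem}
\begin{proof}
Put $M'_m=M'(\zeta_{p^m})$ and let $\Gamma^\circ$ be the last term of the derived series of $\Gal(M'_m/M)$. It is normal in $\Gal(M'_m/F)$ and fixes $L(\zeta_{p^m})$. Each $\rb^\tau$ maps it onto $SL_n(k')$. By Goursat's lemma its image in $\prod_\tau PSL_n(k')$ is a product of diagonals, twisted by automorphisms. The kernel has order prime to $p$.

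The $SL_n(k')$-module $\ad^0\rb$ is absolutely irreducible and has trivial $\HH^1$, because $p>\max(n,5)$ (see \cite{GN}, Section 3.2). By the K\"unneth formula $\HH^0$ and $\HH^1$ of $\Gamma^\circ$ with values in $\ad^0\rb$ vanish. Automorphisms of $PSL_n(k')$ preserve the property of having $n$ distinct eigenvalues. Hence some $g\in\Gamma_M$ with image in $\Gamma^\circ$ has this property in every $\rb^\tau$.

Let $\kappa$ be a cocycle representing a non-zero class in $\HH^1(\Gamma_{F,S},\ad^0\rb(1))$. By inflation-restriction $\kappa(\Gamma_{M'_m})$ is non-zero, so it spans $\ad^0\rb$. Since $g-1$ is not surjective on $\ad^0\rb$, we can multiply $g$ by an element of $\Gamma_{M'_m}$ to achieve $\kappa(g)\notin(g-1)\ad^0\rb$. We may assume that $\sigma\in\Gamma_{M'_m}$ and $\kappa(\sigma)=0$. Multiplying $g$ by a power of $\sigma$ then makes it separated and preserves the other properties.

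By Chebotarev's theorem there are infinitely many $q$ satisfying (i) such that $\kappa$ is non-trivial at a place above $q$. In the same way there are infinitely many $q$ satisfying (i) alone. So $u=1+\dim\HH^1(\Gamma_{F,S},\ad^0\rb(1))$ works.
\end{proof}

\section{Automorphic L-invariants}\label{Linv}
\subsection{Extension classes}
Put $G_\p=G(F_\p)$ and fix a simple root $i$. For a ring $R$ let $\St(R)$ be the smooth Steinberg representation of $G_\p$ with coefficients in $R$. Let $v_i(R)$ be the generalized Steinberg representation attached to $i$. For $n=2$ it is the trivial representation.

By theorems of Borel--Serre and Schneider--Stuhler (see \cite{Ge2}, Section 2.2), $\St(\Z)$ and $v_i(\Z)$ are free over $\Z$ and have finite resolutions by finite sums of modules
\begin{equation}\label{resolution}
\cind_{K_\p}^{G_\p}\Pi_0 .
\end{equation}
Here $K_\p$ is compact and open, and $\Pi_0$ is smooth and free of finite rank over $\Z$.

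Let $\widehat{\St}$ be the $p$-adic completion of $\St(\cO)$. To a continuous homomorphism $\ell\colon F_\p^\ast\to E$ one attaches an extension of $v_i(E)$ by the locally analytic Steinberg representation (\cite{Ge2}, Section 2.4). Its pushout is a class
$$b_\ell\in\Ext^1_{E[G_\p]}\bigl(v_i(E),\widehat{\St}[1/p]\bigr),$$
which depends linearly on $\ell$. For $n=2$ it is, up to a constant factor, the class used in \cite{Ge1}. For the valuation $\ell=\ord$ it comes from the non-split smooth extension $\mathcal{E}^\infty$ of $v_i(E)$ by $\St(E)$.

\begin{Lem}\label{integral}
After multiplying $\ell$ by a power of $p$, the class $b_\ell$ comes from an extension of $v_i(\cO)$ by $\widehat{\St}$.
\end{Lem}
\begin{proof}
Let $\mathcal{E}$ represent $b_\ell$. Let $\Pi''\to\Pi'\to v_i(\cO)\to 0$ be a presentation by finite sums of modules \eqref{resolution}, tensored with $\cO$. Continuous cocycles on compact groups are bounded. So for large $a$ the map $\Pi'\to v_i(E)$ lifts to $\mathcal{E}/p^{-a}\widehat{\St}$. As $\Pi''$ is finitely generated, the lift kills $\Pi''$ once $a$ is increased. The preimage in $\mathcal{E}$ of the resulting copy of $v_i(\cO)$ is an extension of $v_i(\cO)$ by $p^{-a}\widehat{\St}$.
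\end{proof}

We fix $\ell$. Multiplying $\ell$ and $\ord$ by the same power of $p$ does not change $\LI_\ell^j$. So we may fix integral extensions for both. Modulo $p^m$ they are extensions of $v_i(\cO/p^m)$ by $\St(\cO/p^m)$.

\subsection{Homology of $PGL_n$}
For a compact open subgroup $K\subseteq G(\A_F^{\p,\infty})$ and a $G_\p$-module $\Pi$ we define
$$C(K,\Pi)=\bigl(\Z[G(\A_F^{\p,\infty})/K]\otimes\Pi\bigr)\otimes^{\mathbf{L}}_{\Z[G(F)]}\Z.$$
The Hecke algebra of $K$ acts on this complex by the transposes of the usual operators on cohomology. If $K$ is neat and $\Pi$ is of the form \eqref{resolution}, the complex computes the homology of the locally symmetric space of level $KK_\p$ with coefficients in $\Pi_0$.

Now let $\Pi$ be $\St(R)$ or $v_i(R)$, and let $K'$ be an open normal subgroup of a neat group $K$. The resolutions above and the Borel--Serre compactification show that $C(K',\Pi)$ is a perfect complex of $R[K/K']$-modules. Its amplitude is bounded independently of the level. By construction
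\begin{equation}\label{control}
C(K',\Pi)\otimes^{\mathbf{L}}_{R[K/K']}R=C(K,\Pi).
\end{equation}
The extensions of the previous subsection give Hecke-equivariant morphisms
\begin{equation}\label{cmaps}
c_\ell,\ c_{\ord}\colon C(K',v_i(\cO/p^m))[-1]\too C(K',\St(\cO/p^m))
\end{equation}
in the derived category of $(\cO/p^m)[K/K']$-modules. They are compatible with \eqref{control} and with change of $m$. For $K'=K$ their limit is a morphism of perfect complexes over $\cO$.

We write $\HH^j(K,\Pi)$ for the $E$-dual of $\HH_j(C(K,\Pi(E)))$. For $\Pi=\St$ and $\Pi=v_i$ these are the cohomology groups of \cite{Ge1} and \cite{Ge2}. The transpose of the limit of \eqref{cmaps} is the map
$$c_\ell\colon\HH^j(K,\St)\too\HH^{j+1}(K,v_i)$$
considered there, up to a sign that does not depend on $\ell$. Indeed, it extends a bounded functional on $\St(\cO)$ to $\widehat{\St}$ and takes the cup product with $b_\ell$.

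\subsection{Automorphic L-invariants}
From now on $K\subseteq G(\A_F^{\p,\infty})$ is the image of the principal congruence subgroup of level $\n$. It is neat since $3\mid\n$. A subscript $\pi$ denotes the generalized eigenspace for the eigenvalues of $\pi$ under the spherical Hecke operators outside $S$.

\begin{Pro}\label{dimensions}
There are vector spaces $V^j$ of dimension $\binom{\delta}{j-q_0}$ and Hecke-equivariant isomorphisms $\HH^j(K,\St)_\pi\cong(\pi^{\p,\infty})^K\otimes V^j$. The map $c_{\ord}\colon\HH^j(K,\St)_\pi\to\HH^{j+1}(K,v_i)_\pi$ is an isomorphism.
\end{Pro}
\begin{proof}
We repeat the argument of \cite{Ge2} for generalized eigenspaces. By \cite{FS} and the theorem of Jacquet and Shalika \cite{JS}, only $\pi$ itself contributes to the generalized eigenspace in the cohomology of the locally symmetric space of level $KK_\p$. In degree $j$ this eigenspace is $(\pi^\infty)^{KK_\p}\otimes V^j$, with $V^j$ of the stated dimension (\cite{Cl}, Section 3.5). Resolving $\Pi$ by compact inductions gives a spectral sequence
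$$\Ext^a_{\mathrm{sm}}(\Pi,\St(E))\otimes(\pi^{\p,\infty})^K\otimes V^j\Longrightarrow\HH^{a+j}(K,\Pi)_\pi.$$
By results of Dat and Orlik (see \cite{Ge2}, Section 2.3), $\Ext^\ast_{\mathrm{sm}}(\St(E),\St(E))$ is $E$ in degree $0$, and $\Ext^\ast_{\mathrm{sm}}(\mathcal{E}^\infty,\St(E))=0$. Both claims follow.
\end{proof}

The Hecke module $(\pi^{\p,\infty})^K$ is absolutely irreducible. Hence the following makes sense, and it does not depend on the level.

\begin{Def}
The operator $\LI_\ell^j\in\End(V^j)$ is defined by $c_{\ord}^{-1}\circ c_\ell=1\otimes\LI_\ell^j$.
\end{Def}

The $\LI$-invariant of \cite{Ge1} in degree $j$ is $\det\LI^j_\ell$. That of \cite{Ge2} is the subspace $\{\ell\mid\LI_\ell^j=0\}$.

\section{Patching}\label{patching}
\subsection{Auxiliary levels}
Let $\m$ be the maximal ideal of the spherical Hecke algebra over $\cO$ outside $S$ that is attached to $\pi$. We put
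$$A_0=C(K,\St(\cO))_\m,\qquad B_0=C(K,v_i(\cO))_\m[-1].$$
We choose two integral Hecke operators of level $K$.
\begin{itemize}
\item The operator $\eta$ is spherical and congruent to $1$ modulo $\m$. It lies in every other maximal ideal in the support of $C(K,\St(\cO))$ or $C(K,v_i(\cO))$.
\item The operator $\theta$ acts on $(\pi^{\p,\infty})^K$ as a non-zero multiple of a projector of rank one. It kills all other generalized eigenspaces in $\HH^\ast(K,\St)$ and $\HH^\ast(K,v_i)$.
\end{itemize}

For every $m$ we fix a Taylor--Wiles set $Q=Q_m$ of level $m$ and cardinality $u$ that avoids the primes involved in $\eta$ and $\theta$. For $w\in Q_F$ we order the eigenvalues $\alpha_{w,1},\ldots,\alpha_{w,n}$ of $\rb(\Frob_w)$. Let $K_0(Q)\subseteq K$ be the subgroup of Iwahori level at $Q_F$. Let $\Delta_m$ be the maximal quotient of exponent $p^m$ of the product over $w\in Q_F$ of the diagonal tori of $G$ over the residue fields. Let $K_1(Q)$ be the kernel of $K_0(Q)\to\Delta_m$. We have
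$$\Delta_m\cong(\Z/p^m)^\nu,\qquad \nu=(n-1)du.$$

For a dominant diagonal matrix $t$ at $w\in Q_F$ let $U_t$ be the associated double coset operator. These operators are invertible, and $t\mapsto U_t$ extends to a homomorphism on the whole diagonal torus (\cite{ACC}, Section 2.2). For $y\in F_w^\ast$ we write $U_{w,a}(y)$ for its value on the matrix with $a$-th diagonal entry $y$ and all other diagonal entries $1$. Fix a uniformizer $\varpi_w$ and a unit $\epsilon_w$ that generates the multiplicative group of the residue field. The elements $U_{w,a}(\epsilon_w)$ with $a<n$ form a basis of $\Delta_m$. We put
$$\Lambda=\cO[[x_1,\ldots,x_\nu]],\qquad\Lambda_m=(\cO/p^m)[\Delta_m].$$
Sending $1+x_1,\ldots,1+x_\nu$ to that basis makes $\Lambda_m$ a quotient of $\Lambda$.

We define perfect complexes of $\Lambda_m$-modules
$$A_m\subseteq C(K_1(Q),\St(\cO/p^m)),\qquad B_m\subseteq C(K_1(Q),v_i(\cO/p^m))[-1]$$
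as the direct summands on which $\eta-1$ and all $U_{w,a}(\varpi_w)-\tilde\alpha_{w,a}$ are nilpotent. Here $\tilde\alpha_{w,a}\in\cO$ is any lift of $\alpha_{w,a}$.

\begin{Lem}\label{descent}
There are isomorphisms $A_m\otimes^{\mathbf{L}}_{\Lambda_m}\cO/p^m\cong A_0\otimes^{\mathbf{L}}\cO/p^m$, and likewise for $B_m$. They are compatible with $c_\ell$, $c_{\ord}$, $\theta$ and the spherical operators outside $S\cup Q$.
\end{Lem}
\begin{proof}
This is the usual argument (cf.~\cite{KT}, Section 5). By \eqref{control} it suffices to study the projection from level $K_0(Q)$ to level $K$, one place $w$ at a time. Since $\Nm(w)=1$ in $\cO/p^m$, the Iwahori--Hecke algebra is the group algebra of $(\Z^n/\Z)\rtimes S_n$. The operators $U_{w,a}(\varpi_w)$ are the standard translations.

Let $H$ be the part of the homology at Iwahori level on which $\eta-1$ is nilpotent. As $p>n$, the corresponding part at spherical level is $H^{S_n}$. The $a$-th elementary symmetric function of the translations acts on it as $T_{w,a}$. Let $H_\alpha\subseteq H$ be the generalized eigenspace for $(\alpha_{w,1},\ldots,\alpha_{w,n})$. The $\alpha_{w,a}$ are distinct, so the sum of the $gH_\alpha$ for $g\in S_n$ is direct. It contains $H^{S_n}$ by the choice of $\eta$. Hence averaging over $S_n$ maps $H_\alpha$ isomorphically onto $H^{S_n}$.
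\end{proof}

\subsection{A general strategy}\label{strategy}
We represent all $A_m$ and $B_m$, $m\geq 0$, by minimal complexes of finite free modules. Homotopy equivalent minimal complexes are isomorphic. By Lemma \ref{descent} we can therefore choose bases such that $A_m$ and $B_m$ reduce to $A_0/p^m$ and $B_0/p^m$ on the nose.

We represent $c_\ell$, $c_{\ord}$ and $\theta$ by maps of complexes. After changing them by homotopies, they reduce to the chosen representatives at level $0$. We also choose homotopies which express that $\theta$ commutes with $c_\ell$ and $c_{\ord}$.

These data are finitely many matrices over $\Lambda_m$ whose sizes do not depend on $m$. We lift them to the compact ring $\Lambda$ and pass to a convergent subsequence. The limit consists of complexes $A_\infty$ and $B_\infty$ of finite free $\Lambda$-modules, maps $c_\ell,c_{\ord}\colon B_\infty\to A_\infty$, and endomorphisms $\theta$ that commute with these maps up to homotopy. Setting $x_1=\cdots=x_\nu=0$ gives back the data at level $0$.

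\begin{MLem}\label{ML}
Suppose that
\begin{equation}\label{bound}
\dim_{\Lambda/\varpi}\HH_\ast(A_\infty/\varpi)\leq\nu-\delta.
\end{equation}
Then all $\LI_\ell^j$ are multiplication by one and the same scalar.
\end{MLem}
\begin{proof}
Let $\widehat\Lambda=E[[x_1,\ldots,x_\nu]]$. The algebra generated by $\theta$ in the derived endomorphisms of $(A_\infty\oplus B_\infty)\otimes\widehat\Lambda$ is finite over $\widehat\Lambda$. So it is a product of local rings. Let $A$ and $B$ be the summands of $A_\infty\otimes\widehat\Lambda$ and $B_\infty\otimes\widehat\Lambda$ on which $\theta$ is invertible. Then $\HH_j(A\otimes E)$ is dual to $V^j$.

By Proposition \ref{dimensions} and Nakayama's lemma, $c_{\ord}\colon B\to A$ is an isomorphism. The endomorphism $c_\ell\circ c_{\ord}^{-1}$ of $A$ induces the transpose of $\LI_\ell^j$ on $\HH_j(A\otimes E)$.

The minimal model of $A$ lives in the degrees $q_0,\ldots,q_0+\delta$ and has rank one in degree $q_0$. By \eqref{bound} the support of $\HH_\ast(A_\infty)$ has dimension at most $\nu-\delta+1$. Hence that of $\HH_\ast(A)$ has codimension at least $\delta$ in $\operatorname{Spec}\widehat\Lambda$. A complex of finite free modules of length $\delta$ over a regular local ring whose homology has codimension at least $\delta$ is a resolution (\cite{CG}, Lemma 6.2).

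So $A$ resolves the cyclic module $\HH_{q_0}(A)$. Every endomorphism of $A$ is therefore homotopic to multiplication by some $f\in\widehat\Lambda$. It acts on $\HH_\ast(A\otimes E)$ by the scalar $f(0)$.
\end{proof}

The rest of the article is devoted to the proof of \eqref{bound}. A quantity is called \emph{bounded} if it has a bound independent of $m$. For families of modules $H$ and $H'$ over a commutative Hecke algebra we write
$$H\prec H'$$
if $\Ann(H')^e$ kills $H$ for a bounded integer $e$. This relation is transitive. We abbreviate $\bar A_m=A_m\otimes_{\cO/p^m} k$.

\section{Smith theory}\label{smithsec}
\subsection{Locally symmetric spaces}
In this section cohomology has coefficients in $k$. Let $G_j$ be the group of $F_j$-linear automorphisms of $F^n$. It is isomorphic to $GL_{N_j}$ over $F_j$, where $N_j=np^{h-j}$. Its restriction of scalars to $F_{j-1}$ is the centralizer of $\gamma_j$ in $G_{j-1}$. Let $\Xi=\widehat{\cO}_F^{\,n}$ be the standard lattice.

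We choose levels $K_j\subseteq G_j(\A_{F_j}^\infty)$ that stabilize $\Xi$, such that $\gamma_j$ normalizes $K_{j-1}$ and $K_{j-1}\cap G_j=K_j$.
\begin{itemize}
\item Outside $S\cup Q$ we let $K_j$ be the full stabilizer of $\Xi$.
\item At $S$ we let $K_h$ be a sufficiently small principal congruence subgroup of level divisible by $\n$. Given $K_j$, let $K'$ be a principal congruence subgroup for $\Xi$ in $G_{j-1}$, of level divisible by $\n$, with $K'\cap G_j\subseteq K_j$. We put $K_{j-1}=\bigcap_{a=0}^{p-1}\gamma_j^a(K_jK')\gamma_j^{-a}$. These choices do not depend on $m$.
\item At $w\in Q_F$ we let $K_h$ be the preimage of $K_1(Q)$ in the Iwahori subgroup of $GL_n(F_w)$. A place $v$ of $F_0$ above $Q$ splits completely in $F$, so $\Xi_v=\bigoplus_{w\mid v}\cO_{F_w}^n$. Ordering the places $w$ gives an Iwahori subgroup of $G_0$ at $v$. We let $K_{0,v}$ be the product of its pro-unipotent radical and the diagonal part of $\prod_{w\mid v}K_{h,w}$. We put $K_j=K_0\cap G_j$.
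\end{itemize}

For a subfield $F'\subseteq F_j$ and a maximal compact subgroup $K_\infty$ we define
$$X_j^{F'}=G_j(F_j)\backslash G_j(\A_{F_j})/K_jK_\infty(F'\otimes\R)^\ast,\qquad X_j=X_j^{F_j}.$$
The groups $K_j$ act trivially on $\Xi/3\Xi$, so they are neat. Consequently, an element of $G_j(F_j)$ with a fixed point on $G_j(\A_{F_j})/K_jK_\infty(F_j\otimes\R)^\ast$ is a scalar in $K_j$. All these spaces are manifolds of bounded dimension.

The groups $G_j$ share the diagonal torus $D=\prod_{w\in Q_F}(F_w^\ast)^n$ at $Q$. We let $\T_j$ be the polynomial ring over $k[D]$ in the $T_{v,a}$, where $v$ runs through the places of $F_j$ outside $S\cup Q$. It acts on the cohomology of $X_j^{F'}$, with $t\in D$ acting as $U_t$. Let $\tw$ be the automorphism of $\T_h$ given by $T_{w,a}\mapsto\psi(\Frob_w)^aT_{w,a}$ and $U_t\mapsto\psi(\det t)U_t$.

\begin{Lem}\label{covers}
\begin{enumerate}[(a)]
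\item We have $\HH^\ast(X_j)\prec\HH^\ast(X_j^{F'})$.
\item If $\T_h$ acts on $\HH_\ast(\bar A_m)$ through $\tw$, then $\HH_\ast(\bar A_m)\prec\HH^\ast(X_h)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a): By Dirichlet's unit theorem $X_j^{F'}\to X_j$ is a principal bundle for a compact torus. The torus acts through the centre and hence commutes with the Hecke correspondences. The Leray spectral sequence has $E_2^{a,b}=\HH^a(X_j)\otimes\HH^b(\text{torus})$, with $\T_j$ acting on the first factor. The kernel of $\HH^a(X_j)\to\HH^a(X_j^{F'})$ is filtered by subquotients of the $E_2^{a',b}$ with $a'<a$. The claim follows by induction on $a$.

(b): Suppose that $X'\to X$ is a Galois covering, compatible with the Hecke correspondences, that trivializes a local system $\mathcal{V}$. The Hochschild--Serre spectral sequence has at most $\dim X+1$ rows. Hence $\HH^\ast(X,\mathcal{V})\prec\HH^\ast(X')$.

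Now resolve $\St(k)$ by modules \eqref{resolution}. A small principal congruence subgroup at $\p$ is subnormal in each of the finitely many groups $K_\p$ that occur, since open subgroups of pro-$p$ groups are subnormal. Moreover, $X_h$ is a Galois covering of the corresponding space for $PGL_n$. So a bounded number of Galois coverings leads from each space of level $K_1(Q)K_\p$ to $X_h$. This proves the claim for the untwisted action. Multiplication by the locally constant function $\psi\circ\det$ shows that $\Ann\HH^\ast(X_h)$ is stable under $\tw$.
\end{proof}

\subsection{Fixed points}
Let $C=\Z/p$ act smoothly on a manifold $X$. Let $Y$ be a union of connected components of $X^C$. Consider a $C$-equivariant correspondence $X\xleftarrow{f_1}Z\xrightarrow{f_2}X$ of finite coverings, acting on cohomology by $f_{1!}f_2^\ast$. We say that it \emph{restricts to $Y$} if $f_2$ maps $Z_Y=f_1^{-1}(Y)^C$ into $Y$. In that case $Z_Y$ is a correspondence on $Y$.

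\begin{Lem}\label{smith}
Let $\phi_0,\ldots,\phi_{\dim X}$ be polynomials in equivariant correspondences that restrict to $Y$. Suppose that each of them kills $\HH^\ast(X)$. Then the product of the same polynomials in the restricted correspondences kills $\HH^\ast(Y)$.
\end{Lem}
\begin{proof}
Equivariant correspondences act on the spectral sequence $\HH^a(C,\HH^b(X))\Rightarrow\HH_C^{a+b}(X)$. So the product of the $\phi_a$ kills $\HH_C^\ast(X)$.

Fix $b>\dim X$. As $C$ acts freely on $X\setminus X^C$, the restriction map
$$\HH^b_C(X)\too\HH^b_C(Y)\cong\bigoplus_a\HH^a(Y)$$
is surjective. The covering $f_1^{-1}(Y)$ of $Y$ is the disjoint union of $Z_Y$ and a manifold on which $C$ acts freely. The latter has no equivariant cohomology in degree $b$. Hence restriction intertwines the actions of $Z$ and $Z_Y$.
\end{proof}

\begin{Pro}\label{induction}
There is a homomorphism $\beta_j\colon\T_{j-1}\to\T_j$ with
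$$\beta_j(P_v(X))=\prod_{w\mid v}P_w(X^{f(w/v)})\qquad\text{and}\qquad\beta_j(U_t)=U_t,$$
such that $\HH^\ast(X_j)\prec\HH^\ast(X_{j-1})$ as $\T_{j-1}$-modules.
\end{Pro}
\begin{proof}
Write $\gamma=\gamma_j$. As $\gamma^p$ is a rational scalar, right translation by the finite part of $\gamma$ defines an action of $C$ on $X=X_{j-1}$. At infinity $\gamma$ is elliptic modulo the centre. Its fixed locus in the adjoint symmetric space of $G_{j-1}$ is the symmetric space of its centralizer. We get a map
$$Y=X_j^{F_{j-1}}\too X^C.$$
On the sheet of the universal covering through a point of $Y$, the generator of $C$ lifts to $\gamma^{-1}$. So the image of $Y$ is a union of connected components of $X^C$.

The map is injective. Indeed, suppose that $g\in G_{j-1}(F_{j-1})$ identifies representatives of two points of $Y$. Then $\gamma^{-1}g\gamma g^{-1}$ has a fixed point, so it is a scalar $z\in K_{j-1}$. Taking $p$-th powers in $g\gamma g^{-1}=z\gamma$ gives $z^p=1$. Hence $z=1$ by neatness, and $g\in G_j(F_j)$. Since $K_{j-1}\cap G_j=K_j$, the two points agree.

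Let $K_v$ be the component of $K_{j-1}$ at a place $v$ outside $S$. Over a point of $Y$, the fibre of the Hecke correspondence of $K_vtK_v$ is $K_vtK_v/K_v$. The group $C$ acts on it through conjugation by $\gamma$.

If $v$ is outside $S\cup Q$, then $\cO_v[\gamma]=\prod_{w\mid v}\cO_w$. The $\gamma$-stable lattices are thus the direct sums of $\cO_w$-lattices. Hence $T_{v,a}$ restricts to
$$\beta_j(T_{v,a})=\sum_{\sum_wf(w/v)a_w=a}\ \prod_{w\mid v}T_{w,a_w}.$$
If $v$ lies above $Q$ and $t$ is dominant for $G_0$, the fibre is $\mathcal{U}/t\mathcal{U}t^{-1}$. Here $\mathcal{U}$ is the group of integral upper unipotent matrices. Its pro-order is prime to $p$, so every fixed coset has a fixed representative. Hence $U_t$ restricts to $U_t$.

Every element of $\T_{j-1}$ is a unit times a polynomial in these operators. So Lemma \ref{smith} and Lemma \ref{covers} (a) give $\HH^\ast(X_j)\prec\HH^\ast(Y)\prec\HH^\ast(X_{j-1})$.

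It remains to compute $\beta_j(P_v)$. Let $f$ be the order of $q=\Nm(v)$ in $\F_p^\ast$, and put
$$\varepsilon(a)=(-1)^aq^{a(a-1)/2}=\prod_{b=0}^{a-1}(-q^b)\in\F_p.$$
If $f=1$, then $\varepsilon(a)=(-1)^a$ and all residue degrees are odd. The formula follows. If $f>1$, one place above $v$ has degree $1$. All others have degree $f$, and so their norm is $1$ modulo $p$. The formula then follows from $\varepsilon(a+fb)=(-1)^b\varepsilon(a)$.
\end{proof}

\subsection{Base change}
The theorem of Caraiani and Newton needs several $p$-adic places. To provide them we apply Smith theory once more. Put $N=N_0$ and $C=\Gal(F_0L/F_0)$.

We choose a $C$-stable neat level $K_L$ for $GL_N$ over $F_0L$ with $K_L^C=K_0$. It is maximal outside $S\cup Q$. Above a place $v$ that splits we take a product of copies of $K_{0,v}$. Above the remaining places in $S$ we take the product of $K_{0,v}$ and a small principal congruence subgroup. The $p$-component of $K_L$ does not depend on $m$. Let $X_L^\Q$ be the analogue of $X_0^\Q$ for this level. Let $\T_L$ be the polynomial ring over $k$ in the operators $T_{w,a}$ for the places $w$ of $F_0L$ outside $S\cup Q$.

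\begin{Pro}\label{basechange}
Define $\beta_L\colon\T_L\to\T_0$ by $T_{w,a}\mapsto T_{v,a}^{f(w/v)}$ for $w\mid v$. Then $\HH^\ast(X_0^\Q)\prec\HH^\ast(X_L^\Q)$ as $\T_L$-modules.
\end{Pro}
\begin{proof}
We may work with coefficients in $\F_p$. The rational points now act freely on the covering spaces. So, as before, $X_0^\Q$ is a union of connected components of $(X_L^\Q)^C$.

A $C$-invariant element of the spherical Hecke algebra is a linear combination of equivariant correspondences. By unramified descent for lattices, its restriction to $X_0^\Q$ is given by restricting functions to the adelic points over $F_0$. This restriction of functions is a ring homomorphism $\operatorname{Br}$ that kills traces (\cite{TV}, Section 4).

The norm $\phi\mapsto\prod_{g\in C}g(\phi)$ is multiplicative, and it is additive modulo traces. So its composite with $\operatorname{Br}$ is a ring homomorphism. It sends $T_{w,a}$ to $T_{v,a}$ if $v$ splits and to $T_{v,a}^p$ if $v$ is inert. Hence it equals $\beta_L$. If $\phi$ kills $\HH^\ast(X_L^\Q)$, so does its norm. We conclude by Lemma \ref{smith}.
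\end{proof}

\section{Galois representations}\label{galsec}
In this section a \emph{coefficient ring} is a finite local $k$-algebra with residue field $k$.

\subsection{Recognizing induced representations}
Let $\Omega\subseteq\Sigma$ be the set of $F_0$-embeddings, and let $\tau_0\in\Omega$ be the identity. We put
$$\bar r=\Ind_{\Gamma_F}^{\Gamma_{F_0}}\rb_\psi=\bigoplus_{\tau\in\Omega}\Wb_\tau.$$
The $\Wb_\tau$ are absolutely irreducible on $\Gamma_{ML}$ by (LI). They are pairwise non-isomorphic by Lemma \ref{twist} (a), and $\Gamma_{F_0L}$ permutes them transitively. So $\bar r$ is absolutely irreducible even on $\Gamma_{F_0L}$.

\begin{Lem}\label{induced}
Let $r$ be a lift of $\bar r$ to a coefficient ring $R$. Suppose that for every $g\in\Gamma_{F_0}$ we have a factorization
$$\det(X-r(g))=\prod_cP_c(X^{|c|})$$
over the cycles $c$ of $g$ on $\Omega$. Here $P_c\in R[X]$ is monic, $P_c(0)\in k$, and $P_c(X^{|c|})$ lifts the characteristic polynomial of $g$ on $\Wb_c$. Then $r$ is induced from a lift $\rho$ of $\rb_\psi$ with $\det\rho=\det\rb_\psi$.
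\end{Lem}
\begin{proof}
We may assume that $r(\sigma)$ has order $l$. Let $R^N=\bigoplus_\tau W_\tau$ be its eigenspace decomposition, with projectors $e_\tau$. Let $I\subseteq\m_R$ be the ideal generated by the entries of all $e_{\tau'}r(g)e_\tau$ with $\tau'\neq g\tau$. We claim that $I=0$. By Nakayama's lemma we may assume that $\m_RI=0$, so that $I^2=0$.

Fix $g$, and let $b$ be such that $g\sigma^b$ is separated. The blocks of $r(g\sigma^b)$ between different cycles have entries in $I$. So its characteristic polynomial is the product of those of the diagonal blocks attached to the cycles. By uniqueness in Hensel's lemma, the block of $c$ has a polynomial in $X^{|c|}$ as its characteristic polynomial. For $|c|>1$ its trace therefore vanishes:
$$\sum_{\tau\in c}z_\tau^b\tr(r(g)e_\tau)=0.$$
This holds for $d$ consecutive values of $b$. By Vandermonde's determinant
\begin{equation}\label{trace}
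\tr(r(g)e_\tau)=0\quad\text{whenever }g\tau\neq\tau.
\end{equation}

Let $\mathcal{A}$ be the $R$-span of $r(\Gamma_M)$. It contains the $e_\tau$. By Burnside's theorem and Nakayama's lemma, $e_\tau\mathcal{A}e_\tau=\End(W_\tau)$. Given $\tau'\neq\tau$, choose $g$ with $g\tau'=\tau$. Then $g\tau\neq\tau$, and \eqref{trace} for the coset $g\Gamma_M$ gives $\tr(r(g)\mathcal{A}e_\tau)=0$. In particular,
$$\tr\bigl(e_\tau r(g)e_{\tau'}\cdot e_{\tau'}ae_\tau\cdot y\bigr)=0\qquad\text{for all }a\in\mathcal{A},\ y\in\End(W_\tau).$$
The first factor is an isomorphism $W_{\tau'}\to W_\tau$. Hence $e_{\tau'}\mathcal{A}e_\tau=0$, and every $W_\tau$ is stable under $\Gamma_M$.

For any $g\in\Gamma_{F_0}$ the summand $r(g)W_\tau$ is then stable under $\Gamma_M$, hence under $\sigma$. It lifts $\Wb_{g\tau}$, so it equals $W_{g\tau}$. This proves $I=0$.

Thus $r$ is induced from the action $\rho$ of $\Gamma_F$ on $W_{\tau_0}$. For $g\in\Gamma_F$ choose $b$ such that $g\sigma^b$ is separated. By Hensel's lemma the characteristic polynomial of $\rho(g\sigma^b)$ is $P_{\{\tau_0\}}$. As $\rho(\sigma)=z_{\tau_0}$, we get $\det\rho(g)\in k$.
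\end{proof}

\subsection{Local conditions}
Let $w\mid p$ be a place of $F$. Let $\cX_a$ be the fibre over $k$ of the Emerton--Gee stack of \'etale $(\varphi,\Gamma)$-modules of rank $a$ for $F_w$. We use the following results of \cite{EG} (Theorem 1.2.1 and Sections 3.6 and 4.8).
\begin{enumerate}[(EG1)]
\item The stack $\cX_a$ is a Noetherian formal algebraic stack with affine diagonal of finite presentation. Its reduced substack $\cX_{a,\mathrm{red}}$ is algebraic of finite type and has dimension $[F_w:\Q_p]\,a(a-1)/2$.
\item The points of $\cX_a$ over a coefficient ring are the representations of $\Gamma_{F_w}$ of rank $a$. Lifting rings are versal rings of $\cX_a$, with the formal group of $GL_a$ acting by change of basis. The quotient of a lifting ring cut out by a closed algebraic substack $\mathcal{Z}$ of finite type therefore has dimension at most $a^2+\dim\mathcal{Z}$.
\item For each Hodge type $\lambda$ there is a closed algebraic substack $\mathcal{Z}_\lambda\subseteq\cX_a$ of finite type with the following property. It contains all points of the crystalline lifting rings of type $\lambda$ with values in coefficient rings.
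\end{enumerate}
For a representation $\rho$ of $\Gamma_{F_w}$ of rank $n$ over a coefficient ring $R$, let $I(\rho)\subseteq R$ be the ideal cutting out the preimage of $\cX_{n,\mathrm{red}}$ in $\operatorname{Spec}R$. It commutes with change of rings and depends only on the isomorphism class of $\rho$.

\begin{Lem}\label{summand}
For each $\lambda$ there is an integer $e$ such that $I(\rho)^e=0$ whenever $\rho$ is a direct summand of a point of $\mathcal{Z}_\lambda\subseteq\cX_N$.
\end{Lem}
\begin{proof}
Let $\mathcal{W}$ classify points of $\mathcal{Z}_\lambda$ together with an involution whose $(+1)$-eigenspace has rank $n$. As $p$ is odd, it is a closed substack of the inertia stack of $\mathcal{Z}_\lambda$. So it is algebraic of finite type, and some power $e$ of its nilradical vanishes. The $(+1)$-eigenspace defines a morphism $\mathcal{W}\to\cX_n$, which maps $\mathcal{W}_{\mathrm{red}}$ into $\cX_{n,\mathrm{red}}$. The point $\rho$ factors through $\mathcal{W}$.
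\end{proof}

For $w\in S_F$ let $R_w$ be the complete local $k$-algebra that classifies lifts $\rho$ of $\rb_\psi|_{\Gamma_{F_w}}$ to coefficient rings with $\det\rho=\det\rb_\psi$. If $w\mid p$, we impose in addition that $I(\rho)=0$.

\begin{Lem}\label{localdim}
We have $\dim R_w\leq n^2-1$ for $w\nmid p$, and $\dim R_w\leq n^2-1+[F_w:\Q_p]\,n(n-1)/2$ for $w\mid p$.
\end{Lem}
\begin{proof}
Let $R'_w$ be the ring obtained by dropping the condition on the determinant. Its dimension is at most the claimed bound plus one. For $w\nmid p$ this is \cite{Sh}, Theorem 2.5. For $w\mid p$ it follows from (EG1) and (EG2).

Unramified twists preserve $\cX_{n,\mathrm{red}}$, because $\mathbb{G}_m\times\cX_{n,\mathrm{red}}$ is reduced. So twisting by the unramified character $\Frob_w\mapsto 1+y$ defines a map $R'_w\to R_w[[y]]$. Its image contains $(1+y)^n$. As $p\nmid n$, the map is surjective.
\end{proof}

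\subsection{Local-global compatibility}
We state the two global results that we use, reduced modulo $\varpi$. Part (a) is \cite{ACC}, Theorem 3.1.1, which refines \cite{Sch}. Part (b) is \cite{CN}, Theorem 4.2.15; see also \cite{He}, Theorem 1.4.

\begin{Thm}\label{input}
Let $F'$ be a CM field containing an imaginary quadratic field in which $p$ splits. Let $S'$ be a finite set of primes containing $p$ and the primes ramified in $F'$. Let $X$ be the locally symmetric space for $GL_N$ over $F'$, defined like $X_0^\Q$, of a neat level $\prod_vK'_v$ that is maximal outside $S'$. Let $\m'$ be a maximal ideal of the spherical Hecke algebra outside $S'$, attached to an absolutely irreducible representation $\bar r'$. Then the following holds with an integer $e$ that depends only on $N$ and $[F':\Q]$.
\begin{enumerate}[(a)]
\item Let $Q\subseteq S'$ consist of primes that split completely in $F'(\zeta_p)$. Assume that above $Q$ the group $K'_v$ lies between an Iwahori subgroup and its pro-unipotent radical. Let $\T$ be the Hecke algebra over $k$ that includes the operators $U_t$ above $Q$. Then there are an ideal $\fb\subseteq\T$ such that $\fb^e$ kills $\HH^\ast(X,k)_{\m'}$, and a lift $r$ of $\bar r'$ to $\T/\fb$ with the following properties. Outside $S'$ it is unramified and $\det(X-r(\Frob_v))=P_v(X)$. For $v$ above $Q$ and $g$ in the Weil group of $F'_v$ with image $y\in F'^{\ast}_v$, we have $\det(X-r(g))=\prod_a(X-U_{v,a}(y))$.
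\item Assume that $K'_v$ is maximal for $v\mid p$, and that every $p$-adic place of $F'^+$ has degree less than $[F'^+:\Q]/4$. Assume also that $\bar r'$ is decomposed generic. Let $\mathcal{V}_\lambda$ be the local system attached to the dual Weyl module of a dominant weight $\lambda$. Then there is an ideal $\fb_\lambda$ of the spherical Hecke algebra over $k$ such that $\fb_\lambda^e$ kills $\HH^\ast(X,\mathcal{V}_\lambda/\varpi)_{\m'}$, with the following property. Modulo $\fb_\lambda$ there is a lift of $\bar r'$ with Frobenius polynomials $P_v$ whose restriction at each $v\mid p$ is a point of the crystalline lifting ring of weight $\lambda$.
\end{enumerate}
\end{Thm}

Here \emph{decomposed generic} means that for some prime $q\neq p$ that splits completely in $F'$, the representation is unramified at all $v\mid q$ and no two eigenvalues of $\Frob_v$ have ratio $q$. The ideals are allowed to be the unit ideal.

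Let $T_m$ be the image of $\T_h$ in the derived endomorphism ring of the complex $\bar A_m$ of $k[\Delta_m]$-modules. By Lemma \ref{descent} it is a coefficient ring. It contains the image of $k[\Delta_m]$.

\begin{Thm}\label{galois}
There are ideals $J_m\subseteq T_m$ with $J_m^e=0$ for a bounded $e$, and lifts
$$\rho_m\colon\Gamma_{F,S\cup Q}\too GL_n(T_m/J_m)$$
of $\rb_\psi$ with the following properties:
\begin{enumerate}[(a)]
\item $\det\rho_m=\det\rb_\psi$;
\item for $w\in Q_F$ the restriction of $\rho_m$ to the inertia group at $w$ is the direct sum of the characters $U_{w,1},\ldots,U_{w,n}$;
\item $I(\rho_m|_{\Gamma_{F_w}})=0$ for all $w\mid p$.
\end{enumerate}
\end{Thm}
\begin{proof}
Consider $\beta=\tw\circ\beta_h\circ\cdots\circ\beta_1\colon\T_0\to T_m$. Lemma \ref{covers} and Proposition \ref{induction} give
\begin{equation}\label{chain}
T_m\prec\HH_\ast(\bar A_m)\prec\HH^\ast(X_h)\prec\cdots\prec\HH^\ast(X_0)\prec\HH^\ast(X_0^\Q).
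\end{equation}
The first relation holds because $\bar A_m$ has bounded amplitude. Indeed, a composite of sufficiently many endomorphisms that vanish on homology is zero in the derived category.

For a place $v$ of $F_0$ outside $S\cup Q$ we have
\begin{equation}\label{factor}
\beta(P_v(X))=\prod_{w\mid v}\tw(P_w)(X^{f(w/v)}),
\end{equation}
where $w$ runs through the places of $F$ above $v$. So the maximal ideal of $T_m$ pulls back to the ideal attached to $\bar r$. By Theorem \ref{input} (a) and \eqref{chain} there is a lift $r$ of $\bar r$ to $T_m/J_m$ with Frobenius polynomials \eqref{factor}, where a bounded power of $J_m$ vanishes.

The operators $T_{w,n}$ are trivial in $T_m$. So by Chebotarev's theorem $r$ satisfies the hypothesis of Lemma \ref{induced}. We obtain $r=\Ind\rho_m$ with $\rho_m$ satisfying (a).

Let $v$ be a place of $F_0$ above $Q$. Then $r|_{\Gamma_{F_{0,v}}}$ is the direct sum of the $\rho_m|_{\Gamma_{F_w}}$ for $w\mid v$. Each of these is a sum of characters, because $\Nm(w)\equiv 1\bmod p$ and the Frobenius eigenvalues are distinct. Let $g$ be a Frobenius lift with image $y\in F_{0,v}^\ast$. By Theorem \ref{input} (a) the eigenvalues of $r(g)$ are the elements $\psi(\Frob_w)U_{w,a}(y)$. They are pairwise distinct in $k$. Those with index $w$ reduce to the eigenvalues of $\rb_\psi(\Frob_w)$, so they are the eigenvalues of $g$ on the summand for $w$. Varying $g$ proves (b).

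For (c), let $K_{L,p}^{\max}\supseteq K_{L,p}$ be the maximal level at $p$, and let $X$ be the corresponding space over $F_0L$. The cohomology of $X_L^\Q$ is that of $X$ with coefficients in $k[K_{L,p}^{\max}/K_{L,p}]$. This module does not depend on $m$. Its simple constituents are restrictions of simple algebraic representations. By induction on the highest weight, each of them is obtained from finitely many $\mathcal{V}_\lambda/\varpi$ by finitely many shifts and cones. With Proposition \ref{basechange} and \eqref{chain} we find a finite set of weights $\lambda$, independent of $m$, such that
$$T_m\prec\bigoplus_\lambda\HH^\ast(X,\mathcal{V}_\lambda/\varpi)$$
as $\T_L$-modules.

Theorem \ref{input} (b) applies over $F_0L$. The condition on local degrees holds because $p\geq 7$ splits in $L$. Any prime of $Q$ shows that $\bar r|_{\Gamma_{F_0L}}$ is decomposed generic. Let $\fb_\lambda$ also denote the ideal generated by the image of $\fb_\lambda$ in $T_m/J_m$. A bounded power of $\prod_\lambda\fb_\lambda$ vanishes.

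In characteristic $p$, the characteristic polynomial of the $p$-th power of a matrix is obtained by raising all coefficients to the $p$-th power. Hence $r|_{\Gamma_{F_0L}}$ has the Frobenius polynomials $\beta\beta_L(P_w)$. It is residually absolutely irreducible. So modulo $\fb_\lambda$ it is conjugate to the lift provided by Theorem \ref{input} (b).

Let $w\mid p$ be a place of $F$ above the place $v$ of $F_0$. Since $v$ splits in $F_0L$, the representation $r|_{\Gamma_{F_{0,v}}}$ modulo $\fb_\lambda$ is a point of a crystalline lifting ring. That ring is reduced and flat over $\cO$, so the same is true after restriction to $\Gamma_{F_w}$. Now $\rho_m|_{\Gamma_{F_w}}$ is a direct summand of $r|_{\Gamma_{F_w}}$. By (EG3) and Lemma \ref{summand}, a bounded power of $I(\rho_m|_{\Gamma_{F_w}})$ lies in $\fb_\lambda$ for each $\lambda$. So a bounded power of it vanishes. Adding these ideals to $J_m$ gives (c).
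\end{proof}

\subsection{The dimension bound}
\begin{Pro}\label{dimbound}
The inequality \eqref{bound} holds.
\end{Pro}
\begin{proof}
Let $R_m$ be the $k$-algebra that classifies deformations of $\rb_\psi$ with determinant $\det\rb_\psi$ that are unramified outside $S\cup Q_m$ and satisfy $I(\rho|_{\Gamma_{F_w}})=0$ for $w\mid p$. Adding framings at $S_F$ gives the ring $R_m[[y_1,\ldots,y_f]]$, where $f=n^2|S_F|-1$. It is an algebra over $R^{\mathrm{loc}}=\widehat\bigotimes_{w\in S_F}R_w$.

The dual Selmer group vanishes by the choice of $Q_m$. So do $\HH^0(F,\ad^0\rb)$ and $\HH^0(F,\ad^0\rb(1))$. In the Greenberg--Wiles formula each place in $Q_F$ contributes $n-1$, and each complex place contributes $-(n^2-1)$. The standard count of generators (cf.~\cite{ACC}, Section 6.2) therefore gives surjections
$$R_\infty=R^{\mathrm{loc}}[[t_1,\ldots,t_g]]\too R_m[[y_1,\ldots,y_f]],\qquad g=\nu-s(n^2-1)+|S_F|-1.$$
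The ring $R_\infty$ does not depend on $m$. By Lemma \ref{localdim}
\begin{equation}\label{Rdim}
\dim R_\infty\leq(n^2-1)|S_F|+sn(n-1)+g=f+\nu-\delta.
\end{equation}

Write $R_\infty=\mathcal{P}/\mathfrak{a}$ with a power series ring $\mathcal{P}$ over $k$. Theorem \ref{galois} gives maps $R_\infty\to(T_m/J_m)[[y]]$. We lift them to local homomorphisms $\phi_m\colon\mathcal{P}\to T_m[[y]]$. Then $\phi_m(\mathfrak{a}^e)=0$.

Let $\xi$ be one of the variables $x_1,\ldots,x_\nu,y_1,\ldots,y_f$. Modulo $J_m$, each $y_a$ lies in the image of $\phi_m$. By Theorem \ref{galois} (b), each $1+x_a$ is a root of the characteristic polynomial of an element of an inertia group. In both cases there is a distinguished polynomial $\Phi_{m,\xi}\in\mathcal{P}[X]$ of degree $n$ with
$$\phi_m(\Phi_{m,\xi})(\xi)^e=0\quad\text{in }T_m[[y]].$$

We now pass to the limit. Let $\mathfrak{c}$ be the maximal ideal of $k[[x,y]]$, and put
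$$H_b=\HH_\ast\bigl(A_\infty\otimes_\Lambda k[[x,y]]/\mathfrak{c}^b\bigr).$$
Fix $b$. For large $m$ in the subsequence of Section \ref{strategy}, the same complex is obtained from $\bar A_m[[y]]$ by base change. So $\mathcal{P}$ acts on the finite set $H_b$ through $\phi_m$, and there are only finitely many such actions. By a diagonal argument we may assume that for each $b$ the action is independent of $m\gg 0$. We may also assume that $\Phi_{m,\xi}$ converges to a distinguished polynomial $\Phi_\xi$.

In this way $\mathcal{P}[[x,y]]$ acts on
$$H=\varprojlim_bH_b=\HH_\ast(A_\infty/\varpi)[[y]].$$
The action factors through the quotient by $\mathfrak{a}^e$ and the elements $\Phi_\xi(\xi)^e$. This quotient is finite over $\mathcal{P}/\mathfrak{a}^e$, so its dimension is at most $\dim R_\infty$. As $H$ is already finite over $k[[x,y]]$, it has the same dimension over $k[[x,y]]$ as over $\mathcal{P}[[x,y]]$. Hence
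$$f+\dim\HH_\ast(A_\infty/\varpi)=\dim H\leq\dim R_\infty,$$
and the claim follows from \eqref{Rdim}.
\end{proof}

Main Lemma \ref{ML} and Proposition \ref{dimbound} prove the theorem of the introduction.

\begin{Thm}\label{main}
Let $F$, $\pi$ and $\p$ be as in Section \ref{setup}, and assume \emph{(LI)}. For every simple root $i$ there is a linear form $\ell\mapsto\LI_{i,\ell}(\pi,\p)$ on the space of continuous homomorphisms $F_\p^\ast\to E$ such that
$$c_\ell=\LI_{i,\ell}(\pi,\p)\cdot c_{\ord}$$
on $\HH^j(K,\St)_\pi$ for all $j$. In particular, the $\LI$-invariants of \cite{Ge2} have codimension one and do not depend on the degree.
\end{Thm}

For $n=2$ the displayed identity is Conjecture (II) of \cite{Ge1}. Taking determinants gives Conjecture (I). Conjectures (III) and (IV) follow because $F$ has no real place. If $F_0/\Q$ is Galois, then $M/F$ is solvable. An image of $\Gamma_F$ that contains the perfect group $SL_2(\F_p)$ then still contains it after restriction to $\Gamma_M$. This proves the corollary of the introduction.

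\begin{Rem}
The complex $A$ in the proof of Main Lemma \ref{ML} has rank $\delta$ in degree $q_0+1$. So it is the Koszul complex of a regular sequence of length $\delta$ in $\widehat\Lambda$. Thus the dual of $V^\ast$ is free of rank one over an exterior algebra on $\delta$ generators, namely $\operatorname{Tor}^{\widehat\Lambda}_\ast(\HH_{q_0}(A),E)$. To obtain Venkatesh's conjecture by his method one would also need $\HH_{q_0}(A)$ to be a regular ring. Our argument ignores nilpotents and says nothing about this.
\end{Rem}

\end{document}
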